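# Optimal hardness results for EF1 and EFX under externalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Eiben, Korchemna and Schierreich proved that, under additive externalities, deciding whether an EFX allocation exists is NP-complete with three agents, and also with six values and three item types. We strengthen both results.

With three agents, it is NP-hard to distinguish instances that have an EFX allocation from instances that do not even have an EF1 allocation. Without chores, three-agent EFX is hard with a single nonzero externality. We determine exactly which numbers of values and item types make EFX and EF1 hard; in particular, two values and three types suffice. Finally, for binary valuations without chores, it is NP-hard to distinguish instances with an envy-free allocation from instances with no allocation that is envy-free up to $\varepsilon\sqrt n$ items. This gap is optimal up to the constant.

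## 1. Model and results

There are $n$ agents and $m$ indivisible items, all of which must be allocated. Agent $i$ gains $V_i(j,g)$ when item $g$ goes to agent $j$, and gains add up. The numbers $V_i(j,g)$ with $j\ne i$ are the *externalities*. Agent $i$ envies $j$ if she would gain from swapping their bundles.

Following [3], we describe envy by one additive function for each *arc*, meaning an ordered pair $ij$ of distinct agents:
$$v_{ij}(g)=V_i(i,g)-V_i(j,g).$$
In an allocation $(A_1,\dots,A_n)$, the *harm* of $g$ on the arc $ij$ is $v_{ij}(g)$ if $g\in A_j$, is $-v_{ij}(g)$ if $g\in A_i$, and is $0$ otherwise. The *envy* on $ij$ is the sum of all harms, which is exactly $i$'s gain from the swap. The fairness notions of [1, 2] require the following on every arc.

- **EF:** the envy is at most $0$.
- **EF$k$:** deleting some set of at most $k$ items makes the envy at most $0$.
- **EFX:** deleting any one item of positive harm makes the envy at most $0$.

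Thus EF implies EFX, and EFX implies EF1.

An instance has *no chores* if all $v_{ij}(g)\ge0$; this is called "no weak chores" in [2]. It has *$d$ values* if the numbers $V_i(j,g)$ take $d$ distinct values, and it is *binary* if they lie in $\{0,1\}$. Items $g,g'$ have the same *type* if $V_i(j,g)=V_i(j,g')$ for all $i,j$.

### Best previous results

- **Aziz, Suksompong, Sun and Walsh [1].** With two agents, an EFX allocation exists and can be found in polynomial time. With three agents, EFX can fail, but EF1 exists for binary valuations without chores.
- **Deligkas, Eiben, Korchemna and Schierreich [2].** EFX existence is NP-complete with three agents and no chores; the reduction uses two nonzero externalities. It is also NP-complete with six values, three types and no chores. They ask whether EF1 always exists, even for three agents.
- **Connor, Dupré la Tour, Narayan and Schierreich [3].** An EF$k$ allocation with $k=O(\sqrt n)$ always exists and can be found in polynomial time. Some binary instances without chores require $k=\Omega(\sqrt n)$. With the constants given there, this rules out EF1 only when $n$ exceeds $10^4$.

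To my knowledge, EF1 existence for three agents was open. I also know of no earlier hardness result in this model for EF1, for EF$k$ with $k>1$, or for EFX with binary valuations.

### New results

**Theorem 1 (a fixed number of agents).**

(a) For every $n\ge3$, some instance with $n$ agents and three items has no EF1 allocation.

(b) For every fixed $n\ge3$, it is NP-hard to distinguish instances with an EFX allocation from instances with no EF1 allocation. In particular, EF1 existence is NP-complete for three agents.

(c) For some fixed number of agents, the hardness in (b) holds without chores.

(d) For every fixed $n$, a polynomial-time algorithm finds an EF1 allocation whenever an EF allocation exists. So "EFX" cannot be replaced by "EF" in (b) or (c), unless P = NP.

**Theorem 2 (one externality).** EFX existence is NP-complete with three agents, no chores and exactly one nonzero externality.

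This is optimal: with three agents, no chores and no externalities, EFX allocations always exist [4].

**Theorem 3 (values and types).** Fix $d,\tau\ge1$, and consider instances with at most $d$ values and at most $\tau$ types. The table gives the status of the existence problems. "Always" means that an allocation exists and can be found in polynomial time.

| | EFX, with or without chores | EF1, chores allowed | EF1, no chores |
|---|---|---|---|
| $d=1$, or $\tau=1$, or $d=\tau=2$ | always | always | always |
| $d\ge3,\ \tau=2$ | NP-complete | NP-complete | always |
| $d\ge2,\ \tau\ge3$ | NP-complete | NP-complete | NP-complete |

This improves the pair $(d,\tau)=(6,3)$ of [2] to the two minimal pairs $(2,3)$ and $(3,2)$.

**Theorem 4 (optimal gap).** There is a constant $\varepsilon>0$ such that, for binary instances without chores, it is NP-hard to distinguish the following cases:

- an EF allocation exists;
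- no EF$k$ allocation exists for any $k\le\varepsilon\sqrt n$.

Hence, unless P = NP, the $O(\sqrt n)$ guarantee of [3] is asymptotically optimal for polynomial-time algorithms even on instances that have an envy-free allocation.

### Two conventions

We usually specify an instance by its functions $v_{ij}$. Any choice is realized by $V_i(i,g)=1$ and $V_i(j,g)=1-v_{ij}(g)$. If all $v_{ij}(g)$ lie in a $d$-element set containing $0$, this instance has at most $d$ values. If they lie in $\{0,1\}$, it is binary without chores.

On an arc with values in $\{-1,0,1\}$, EF$k$ holds exactly when the envy is at most $k$, and EFX coincides with EF1 (compare [2]). We use this without further comment.

All the existence problems are clearly in NP, so only hardness needs proof.

## 2. A fixed number of agents

We prove parts (a), (b) and (d) of Theorem 1 here, and part (c) in Section 4.3. Agents are $1,\dots,n$, with indices taken modulo $n$.

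### 2.1 Proof of Theorem 1(a)

Take items $a,b,c$, and set
$$(v_{ij}(a),v_{ij}(b),v_{ij}(c))=\begin{cases}(2,2,1)&\text{if }j=i-1,\\(-2,2,1)&\text{otherwise.}\end{cases}$$
Let agent $r$ hold $a$.

If $r$ also holds $b$, then both items have harm $2$ on the arc $(r+1,r)$. If an agent $j\notin\{r,r-1\}$ holds $b$, then both have harm $2$ on $(r,j)$. In either case, envy at least $1$ survives the deletion of any item.

So suppose that $r-1$ holds $b$. Call the following arcs *critical*:
$$(r+1,r),\qquad (r+1,r-1),\qquad (r,j)\ \text{ for }j\notin\{r,r-1\}. \tag{1}$$
On each critical arc, one of $a,b$ has positive harm and the other has harm $0$. Every agent has a critical arc entering her. The one entering the holder of $c$ has harms $2,1,0$, so it violates EF1. ∎

### 2.2 Proof of Theorem 1(b)

**Lemma 5.** Given a set $P$ with positive integer weights $s(p)$ of total $2B$, it is NP-hard to distinguish the following cases:

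- (yes) some subset of $P$ has weight $B$;
- (no) no disjoint $P',P''\subseteq P$ satisfy $s(P')-s(P'')=B$.

*Proof.* Take an instance $t_1,\dots,t_N$ of Partition [5] with sum $2T$, and put $K=3T+1$. For each $\ell$, create the weights $K4^\ell+t_\ell$ and $K4^\ell$. Then $B=K\sum_\ell4^\ell+T$. A Partition solution gives a subset of weight $B$, by taking one weight from each pair.

Conversely, suppose that a combination of the weights with coefficients $\epsilon_\ell,\epsilon'_\ell\in\{-1,0,1\}$ equals $B$. Since $|\sum\epsilon_\ell t_\ell-T|<K$, we get
$$\sum\epsilon_\ell t_\ell=T\qquad\text{and}\qquad\sum(\epsilon_\ell+\epsilon'_\ell-1)4^\ell=0.$$
The first nonzero coefficient in the second sum would be divisible by $4$, but all its coefficients lie in $[-3,1]$. So $\epsilon_\ell+\epsilon_\ell'=1$ for all $\ell$. Hence every $\epsilon_\ell\in\{0,1\}$, and we have a Partition solution. ∎

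**Construction.** Take an instance from Lemma 5. Put $L=10B$ and $H=3^nL$. The items are $a,b,c$, the elements of $P$, and $n-1$ *fillers* $f_1,\dots,f_{n-1}$. On every arc $ij$:

- $a$ has value $H$ if $j=i-1$, and $-H$ otherwise;
- $b$ has value $H$;
- $f_\ell$ has value $3^\ell L$ for $\ell\ge3$.

The remaining values are as follows.

| arc | $c$ | $f_1$ | $f_2$ | $p\in P$ |
|---|---|---|---|---|
| $12$ | $H-1$ | $3L$ | $9L$ | $0$ |
| $21$ | $H-B$ | $3L$ | $9L$ | $-s(p)$ |
| $32$, and $2j$ for $j\ge3$ | $L-B$ | $L$ | $L$ | $-s(p)$ |
| all other arcs | $1$ | $0$ | $0$ | $0$ |

**A yes-instance has an EFX allocation.** Split $P$ into sets $P_1,P_3$ of weight $B$. Allocate
$$A_1=\{a,b\}\cup P_1,\quad A_2=\{c\},\quad A_3=\{f_1,f_2\}\cup P_3,\quad A_j=\{f_{j-1}\}\ \ (j\ge4).$$

- On $12$ the envy is $H-1$, and the positive harms are $H$ and $H-1$.
- On $21$ the envy is $H$, and the positive harms are $H$ and $H$.
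- On $23$ the envy is $L$, and the positive harms are $L$ and $L$.
- On $32$ the envy is $-L$.
- On every other arc, the harms of $a$ and $b$ lie in $\{0,\pm H\}$ and have sum at most $0$. At most one further item has positive harm, and that harm is below $H$.

So EFX holds on every arc.

**A no-instance has no EF1 allocation.** Suppose that $A$ is EF1, and write $P_j=P\cap A_j$.

Call $a$ and $b$ *large* on every arc, and call $c$ large on $12$ and $21$. In all other cases an item is *small*. On any arc, the absolute values of the small items total at most $\sum_{\ell=1}^{n-1}3^\ell L+2B<H/2$. Large items have absolute value at least $H-B>H/2$. So EF1 gives two rules, valid on every arc.

- **(R1)** If two large items have positive harm, then a third large item has negative harm.
- **(R2)** If one large item has positive harm and the other large items have harm $0$, then the small harms have sum at most $0$.

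Let $F$ be the total harm of the fillers on $12$. Their total harm on $21$ is then $-F$. On these two arcs $f_\ell$ has value $3^\ell L$ for every $\ell$, so
$$|F|<L\ \Longrightarrow\ A_1\cup A_2\text{ contains no filler.}\tag{2}$$

Let $r$ hold $a$. If $r-1$ does not hold $b$, then, as in Section 2.1, both $a$ and $b$ have positive harm on $(r+1,r)$ or on some $(r,j)$ with $j\notin\{r,r-1\}$. By (R1), that arc is $21$ or $12$, and $c$ has negative harm on it. This leaves three cases:

- (I) $a,c\in A_1$ and $b\in A_2$;
- (II) $a,b\in A_1$ and $c\in A_2$;
- (III) $a\in A_r$ and $b\in A_{r-1}$.

*Cases I and II.* On both $12$ and $21$, the item $a$ has the largest harm. After it is deleted, the other large harms sum to $1$ on $12$ and $-B$ on $21$ in Case I. They sum to $-1$ and $B$, respectively, in Case II. EF1 therefore gives $F\le1$ and $-F\le3B$. By (2), agents $1$ and $2$ hold no filler.

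In Case I, the arc $12$ now retains envy $1$, a contradiction.

In Case II, the arc $21$ gives $B-s(P_1)+s(P_2)\le0$, so $s(P_1)\ge B$. The $n-1$ fillers are held by $n-2$ agents, so some $j\ge3$ holds two of them. On the arc $2j$, the envy after any one deletion is at least $L-(L-B)-s(P_j)$. Hence $s(P_j)\ge B$. It follows that $s(P_1)=B$, a contradiction.

*Case III.* If $r=1$, then on both $12$ and $21$ the item $a$ has harm $H$ and $b$ has harm $0$. So (R1) gives
$$r=1\ \Longrightarrow\ c\notin A_1\cup A_2.\tag{3}$$

First let $n\ge4$. The critical arcs (1) include $12$ or $21$ only when $r=1$. By (3), rule (R2) therefore applies to every critical arc. Take the critical arc entering the holder of $f_{n-1}$. This filler has harm $3^{n-1}L$ there. The other small items have total absolute value at most $\sum_{\ell=1}^{n-2}3^\ell L+2B<3^{n-1}L$. This contradicts (R2).

Now let $n=3$.

- **$r=1$.** By (3), $b,c\in A_3$. Rule (R2) on $12$ and $21$ gives $-2B\le F\le0$, so both fillers are in $A_3$ by (2). The small harms on $23$ then sum to at least $3L-3B>0$, contradicting (R2).
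- **$r=3$.** Here $b\in A_2$. If $c\in A_2$, then (R1) fails on $12$. If $c\in A_1$, then (R2) fails on $31$. If $c\in A_3$, then (R2) fails on $13$.
- **$r=2$.** Here $b\in A_1$, and (R2) on $31$ gives $c\notin A_1$. Rule (R2) applies to both $23$ and $32$. The small harms on these two arcs are opposite, so they sum to $0$ on $23$. Thus $\sigma(L-B)+s(P_2)-s(P_3)$ is a multiple of $L$ for some $\sigma\in\{-1,1\}$. So is $s(P_2)-s(P_3)-\sigma B$, whose absolute value is at most $3B<L$. Hence $|s(P_2)-s(P_3)|=B$, which is impossible in a no-instance. ∎

### 2.3 Proof of Theorem 1(d)

We use the standard rounding technique for knapsack problems. Let $A^*$ be an EF allocation. For each arc $e$, guess an item $g_e$ of largest harm in $A^*$, together with its holder. This determines its harm $\mu_e$. There are at most $(mn)^{n(n-1)}$ guesses, and we try them all.

Consider only allocations that respect the guesses and in which every harm on each arc $e$ is at most $\mu_e$. This restricts each item to a list of possible holders. Arcs with $\mu_e\le0$ are then automatically free of envy.

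On an arc with $\mu_e>0$, replace each harm $t$ by the integer
$$\hat t=\max\{\lfloor mt/\mu_e\rfloor,\,-m^2\}\in[-m^2,m].$$
In $A^*$, the rounded harms on this arc have sum at most $0$. Indeed, if one of them equals $-m^2$, it outweighs all the others. Otherwise $\hat t\le mt/\mu_e$ for every item.

The vector of partial sums of rounded harms takes polynomially many values. So dynamic programming over the items finds an allowed allocation whose rounded sums are all at most $0$. Since $t<\mu_e(\hat t+1)/m$, its envy on $e$ is below $\mu_e$. Deleting $g_e$ removes that envy. ∎

## 3. One externality: proof of Theorem 2

We adapt the reduction of [2]. Take a Partition instance $(P,s)$ with positive integer weights of total $2B$, each at most $\delta=B/10$. This case is NP-hard: as in [2], start from equal-cardinality Partition with at least $40$ numbers, and add to each number a constant larger than their sum.

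The items are $g,g'$ and the elements of $P$. Set $V_i(i,p)=s(p)$ for all $i$ and $p\in P$, and set
$$V_1(1,g)=V_2(2,g)=V_3(3,g')=B,\qquad V_1(1,g')=V_2(2,g')=V_3(3,g)=1.$$
The only nonzero externality is $V_1(3,g')=-4B$. There are no chores.

If $P$ splits evenly, give the halves to agents $2$ and $3$, and give $\{g,g'\}$ to agent $1$. Only agent $1$ is envied. After either of her items is deleted, her bundle is worth at most $B$ to the others. So this allocation is EFX.

Conversely, let $A$ be EFX, and put $s_i=s(P\cap A_i)$. Suppose that one agent holds both $g$ and $g'$. On each arc entering her, both items have positive harm and one has harm at least $B$. So the other two agents each have $s_i\ge B$, and $P$ splits evenly.

It remains to show that $g$ and $g'$ cannot have different holders. We use the following consequence of EFX: **if $s_j>0$, then every arc entering $j$ has envy at most $\delta$.**

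- **Agent $3$ holds $g'$.** The envy on $13$ exceeds $4B-3B>\delta$, so $s_3=0$. Let $x$ hold $g$, and let $z$ be the remaining agent. The arc $3z$ gives $s_z\le B+\delta$, so $s_x\ge B-\delta$. The envy on $zx$ is then at least $B-2\delta>\delta$, a contradiction.
- **Agent $3$ holds $g$.** Let $z$ hold neither $g$ nor $g'$. The arc $3z$ gives $s_z\le s_3+1+\delta$. The envy on $z3$ is thus at least $B-1-\delta>\delta$, so $s_3=0$. Then some $j$ has $s_j\ge B$, and the envy on $3j$ is at least $B-1>\delta$, a contradiction.
- **Agent $3$ holds neither.** Let $x$ hold $g$ and $y$ hold $g'$. If $s_x>0$, the arc $yx$ gives $s_y\ge B-\delta$. If $s_x=0$, the arc $x3$ gives $s_3\le B+\delta$, and again $s_y\ge B-\delta$. In both cases $s_3\le B+\delta$, so the envy on $3y$ is at least $B-2\delta>\delta$, a contradiction. ∎

## 4. Values and types

### 4.1 The existence claims of Theorem 3

With one value, every allocation is EF.

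With one type, distribute the items as evenly as possible. The envy on an arc is then at most the absolute value of one item on that arc, so the allocation is EFX.

With two types $a,b$, first give out equal numbers of each type, leaving $r_a,r_b<n$ items. Each agent $i$ will receive a vector $x_i\in\{0,1\}^2$ of these extra items.

**Two types, no chores, EF1.** If $r_a+r_b\le n$, give the extra items to distinct agents. Otherwise, distribute them so that every $x_i\ne00$. In both cases $x_j-x_i$ has at most one positive coordinate. So at most one deletion from $A_j$ removes the envy on $ij$.

**Two types, two values, EFX.** After an increasing affine change of values, the instance is binary. Then $v_{ij}(t)\in\{0,1\}$ if $V_i(i,t)=1$, and $v_{ij}(t)\in\{0,-1\}$ otherwise. Put
$$\phi_i=(1-V_i(i,a),\,1-V_i(i,b)).$$
The envy on $ij$ can exceed $1$ only if $x_i=\phi_i$ and $x_j$ is the complement of $\phi_i$. So it suffices to choose vectors $x_i$ with sum $(r_a,r_b)$ such that $x_i\ne\phi_i$ whenever the complement of $\phi_i$ is used.

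This combinatorial problem is invariant under swapping the coordinates. It is also invariant under complementing a coordinate in all vectors, which replaces $r_t$ by $n-r_t$. We may therefore assume $r_a\le r_b\le n/2$. Let $n_\phi$ count the agents with $\phi_i=\phi$, and consider two plans.

1. Use $10$ for $r_a$ agents, $01$ for $r_b$ agents, and $00$ for the rest. Only the recipients of $10$ and $01$ are restricted.
2. Use $11$ for $r_a$ agents, $00$ for $n-r_b$ agents, and $01$ for the rest. Only the recipients of $11$ and $00$ are restricted.

In each plan, every agent may take at least one of the two restricted vectors. By Hall's theorem, plan 1 works if $n_{10}\le n-r_a$ and $n_{01}\le n-r_b$. Likewise, plan 2 works if $n_{11}\le n-r_a$ and $n_{00}\le r_b$.

If the condition for plan 1 fails, then $n_{10}+n_{01}>n-r_b$. Hence $n_{11}+n_{00}<r_b\le n-r_a$, and plan 2 works. Bipartite matching finds the assignment.

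### 4.2 The hardness claims of Theorem 3

We reduce from the NP-complete Balanced Biclique problem [5, GT24]. Its input is a bipartite graph $G$ and an integer $k\ge1$, and it asks whether $G$ contains $K_{k,k}$.

Direct all edges from one side of $G$ to the other, and add $8k+1$ isolated vertices. Let $U$ be the resulting vertex set. Choose the least $q\ge2$ for which
$$Q=3^q-1\quad\text{and}\quad\theta=2\cdot3^{q/2}\qquad\text{satisfy}\qquad |U|\theta<Q/4.$$
Then $Q=O(|U|^2)$.

The agents are the pairs $(u,z)$ with $u\in U$ and $z\in\mathbb F_3^q\setminus\{0\}$. The $Q$ agents with first coordinate $u$ form the *block* of $u$. Put $n=|U|Q$ and $h=kQ$.

The arc from $(u,z)$ to $(w,z')$ has *colour* $\langle z,z'\rangle\in\{0,1,2\}$. It is *special* if its colour is $0$ and $(u,w)$ is a directed edge of $G$. All other arcs are *ordinary*.

**Lemma 6.** Let $S,T$ be disjoint sets of agents.

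(i) Every agent is entered by at least $2h$ ordinary arcs of each colour.

(ii) If some colour appears on no arc from $S$ to $T$, then $\min(|S|,|T|)<Q/4$.

(iii) If $G$ has no $K_{k,k}$ and no ordinary arc of colour $0$ goes from $S$ to $T$, then $\min(|S|,|T|)<h-3Q/4$.

*Proof.* For (i), there are at least $8k$ blocks of isolated vertices other than the agent's own block. Each supplies at least $3^{q-1}-1\ge Q/4$ arcs of each colour.

For (ii) and (iii), we use the standard argument behind Lindsey's lemma. Let $\omega$ be either primitive cube root of unity. The matrix $(\omega^{\langle z,z'\rangle})$ has orthogonal rows of norm $3^{q/2}$. So for $Z,Z'\subseteq\mathbb F_3^q$,
$$\Big|\sum_{z\in Z,\,z'\in Z'}\omega^{\langle z,z'\rangle}\Big|\le\sqrt{3^q|Z||Z'|}.$$
By Fourier inversion, each inner product occurs for at least $\frac13\big(|Z||Z'|-2\sqrt{3^q|Z||Z'|}\big)$ pairs. This is positive when $|Z|,|Z'|>\theta$.

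Call a block *heavy* for a set if it contains more than $\theta$ members of that set. A set with at most $t$ heavy blocks has fewer than $tQ+Q/4$ members. If the block of $u$ is heavy for $S$ and the block of $w$ is heavy for $T$, then all three colours occur on arcs from $S$ to $T$ between these blocks.

In (ii), one of the two sets therefore has no heavy block. In (iii), every such pair $(u,w)$ must be a directed edge of $G$, so one of the sets has at most $k-1$ heavy blocks. ∎

We use three constructions. Special arcs give every item value $0$. The table lists the values of the types on ordinary arcs.

| | types | numbers of items | colour $0$ | colour $1$ | colour $2$ |
|---|---|---|---|---|---|
| A | $a,b,c$ | $h,\ h,\ n-h$ | $(1,0,1)$ | $(0,1,1)$ | $(1,1,0)$ |
| B | $a,b$ | $n,\ h$ | $(1,0)$ | $(0,1)$ | $(1,2)$ |
| C | $a,b$ | $h,\ h$ | $(1,-1)$ | $(1,1)$ | $(1,1)$ |

If $G$ contains $K_{k,k}$, let $X$ and $Y$ be the unions of the blocks on its tail side and head side, respectively. Then $|X|=|Y|=h$, and no ordinary arc of colour $0$ goes from $X$ to $Y$.

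#### Construction A: binary, three types, no chores

Here EFX and EF1 coincide.

Given a biclique, give $\{b\}$ to each agent in $X$, $\{a,c\}$ to each agent in $Y$, and $\{c\}$ to everyone else. Envy $2$ would require an ordinary arc of colour $0$ from $X$ to $Y$. So this allocation is EFX.

For the converse, let $\alpha_i$ count agent $i$'s items of types $a$ and $c$. Put $S=\{i:\alpha_i=0\}$ and $T=\{i:\alpha_i\ge2\}$.

**Lemma 7.** If EF1 holds on all ordinary arcs, then $|S|\ge|T|>h-Q/4$.

*Proof.* Let $\beta_i$ count $i$'s items of types $b$ and $c$. Put $S'=\{i:\beta_i=0\}$ and $T'=\{i:\beta_i\ge2\}$.

The $\alpha_i$ have mean $1$. Hence $|S|\ge|T|$, with equality if all $\alpha_i\le2$. The same holds for $\beta,S',T'$.

No arc of colour $1$ goes from $S'$ to $T'$, so $|T'|<Q/4$ by Lemma 6(ii). If some $\beta_j\ge3$, then the tails of all arcs of colour $1$ entering $j$ lie in $T'$, contradicting Lemma 6(i). Thus $|S'|=|T'|<Q/4$.

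If some $\alpha_j\ge3$, the same reasoning with colour $0$ gives $|T|\ge2h$, and we are done. So assume that all $\alpha_j\le2$, which gives $|S|=|T|$.

No agent holds two of the $2h$ items of types $a$ and $b$. Otherwise, the arcs of colour $2$ entering her would force $2h$ other agents to hold one each. Therefore $2h$ agents have $\alpha_i\ne\beta_i$, and each of them lies in $S\cup T\cup S'\cup T'$. So $2h\le2|T|+2|T'|<2|T|+Q/2$. ∎

In an EF1 allocation, no ordinary arc of colour $0$ goes from $S$ to $T$. Lemmas 7 and 6(iii) then show that $G$ contains $K_{k,k}$.

#### Construction B: three values, two types, no chores, EFX

Given a biclique, give $\{b\}$ to each agent in $X$, $\{a,a\}$ to each agent in $Y$, and $\{a\}$ to everyone else. Only ordinary arcs of colours $0$ and $2$ entering $Y$ have two items of positive harm. On these arcs, the head's bundle is worth $1$ after a deletion, and the tail's bundle is worth at least $1$. So the allocation is EFX.

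Conversely, suppose that $G$ has no $K_{k,k}$ and that some allocation is EFX. Let $S$ be the set of agents with no $a$, and $T$ the set of agents with at least two. Since there are $n$ items of type $a$, we have $|S|\ge|T|$.

No ordinary arc of colour $0$ goes from $S$ to $T$, so $|T|<h$ by Lemma 6(iii). By Lemma 6(i), nobody holds three or more $a$'s, since that would give $|T|\ge2h$. Hence $|S|=|T|<h$.

By Lemma 6(i) for colour $1$, nobody holds two $b$'s. So there are $h$ holders of $b$, and one of them, $j$, also holds an $a$. At least $2h$ arcs of colour $2$ enter $j$. One of them has a tail $i$ that holds no $b$ and lies outside $T$.

On the arc $ij$, the bundle $A_i$ is worth at most $1$. The bundle $A_j$ is worth at least $2$ after an $a$ is deleted. This contradicts EFX.

#### Construction C: three values, two types, EF1

Given a biclique, give $\{b\}$ to each agent in $X$ and $\{a\}$ to each agent in $Y$. Envy $2$ would require an ordinary arc of colour $0$ from $X$ to $Y$, so this allocation is EF1.

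Conversely, in an EF1 allocation nobody holds two items, by Lemma 6(i) for colour $1$. So the holders of $b$ and the holders of $a$ form disjoint sets $S$ and $T$ of size $h$. An ordinary arc of colour $0$ from $S$ to $T$ would have envy $2$. By Lemma 6(iii), $G$ contains $K_{k,k}$.

Construction A gives the last row of the table in Theorem 3. Constructions B and C give the hard entries of the middle row. This proves Theorem 3. ∎

### 4.3 Proof of Theorem 1(c)

Use Construction A with $k=1$ and with $G$ a single edge. Then $n$ is a constant, and $h=Q$ is even. Let $X$ and $Y$ be the blocks of the tail and head of the edge. All special arcs go from $X$ to $Y$.

Take a Partition instance $(P,s)$ of total weight $2B$. Split $X$ into pairs, and add one copy of $P$ to the items for each pair. The new items have value $0$ on ordinary arcs. Redefine the values on each special arc leaving $i\in X$ as follows:

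- types $a$ and $c$ have value $B$;
- each item $p$ in the copy belonging to $i$'s pair has value $s(p)$;
- all other items have value $0$.

There are no chores.

If $P$ splits evenly, use the allocation from Construction A, and let each pair split its copy evenly. Ordinary arcs are unaffected. Each special arc has envy $B$, and its only positive harms are $B$ and $B$. So the allocation is EFX.

Now suppose that $P$ does not split evenly and that some allocation is EF1. Lemma 7 still applies, and gives $|S|,|T|>3Q/4$. In each pair, at most one agent holds weight at least $B$ from that pair's copy. Remove these at most $Q/2$ agents from $S$, leaving a set $S_0$ with $|S_0|>Q/4$.

By Lemma 6(ii), some arc of colour $0$ goes from $S_0$ to $T$. If it is ordinary, its envy is at least $2$. If it is special, the tail's bundle is worth less than $B$, while the head's bundle is worth at least $B$ after any one deletion. Both cases contradict EF1. ∎

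## 5. The optimal gap: proof of Theorem 4

We use the following published result.

**Gap 3-colouring** (Petrank [6]; see [7] for 5-regular graphs). There are constants $D$ and $\gamma>0$ such that, for graphs $G=(U,E)$ of maximum degree at most $D$, it is NP-hard to distinguish the following cases:

- (yes) $G$ is 3-colourable;
- (no) every 3-colouring leaves at least $\gamma|E|$ edges monochromatic.

We amplify this gap with a Hadamard matrix. That idea is due to Charikar, Newman and Nikolov [8], and Manurangsi and Suksompong [9] applied it to fair division among groups. Our setting raises two further issues. Each arc can test only one set of items, and a bundle may contain several copies of a type.

**Step 1: a system of triples.** Assume that $G$ has no isolated vertices. Let $\Omega=(U\cup E)\times\mathbb Z_3$. Form the following triples in $\Omega$:

- $\{(u,0),(u,1),(u,2)\}$ for each vertex $u$;
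- $\{(u,c),(w,c),(e,c)\}$ for each edge $e=uw$ and each $c\in\mathbb Z_3$.

There are at most $5|E|$ triples, and each meets at most $3D$ others. Greedily divide them into $C=3D+1$ classes of pairwise disjoint triples.

In the yes case, take a proper colouring $\varphi$. Extend it to $E$ by giving each edge the colour missing from its ends. The three sets
$$X_t=\{(y,\varphi(y)+t):y\in U\cup E\},\qquad t\in\mathbb Z_3,$$
partition $\Omega$, and each of them meets every triple exactly once.

In the no case, take any $x:\Omega\to\mathbb Z_{\ge0}$. Call a triple *bad* if its $x$-sum is not $1$. If the triple of a vertex $u$ is not bad, colour $u$ by the unique $c$ with $x(u,c)=1$. Colour the other vertices arbitrarily.

Every monochromatic edge has a bad triple of its own, or an end whose triple is bad. So at least $\gamma|E|/D$ triples are bad, and
$$\text{some class contains at least }\gamma|E|/(CD)\text{ bad triples.}\tag{4}$$

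**Step 2: test sets.** Let $R$ be the power of two with $5|E|\le R<10|E|$. Let $W$ be the $R\times R$ Sylvester–Hadamard matrix. Its entries are $\pm1$, its first row is all ones, and $W^{\mathsf T}W=RI$.

For each class, number its triples $F_1,F_2,\dots$. For each row $\rho$ of $W$, form the *test set*
$$\bigcup\{F_t:W_{\rho t}=1\}.$$
This gives $CR$ test sets in total. Put $n=6CR$, and list each test set three times, as $S_1,\dots,S_{n/2}$.

**Step 3: the instance.** The items are $n/3$ copies of each element of $\Omega$. The agents are $p_\ell,q_\ell$ for $1\le\ell\le n/2$.

We use the classical decomposition of the complete graph on the agents into $n/2$ double stars. The tree $T_\ell$ consists of:

- the edge $p_\ell q_\ell$;
- the edges $p_\ell p_t$ and $q_\ell q_t$ for $t>\ell$;
- the edges $p_\ell q_t$ and $q_\ell p_t$ for $t<\ell$.

Every pair of agents is an edge of exactly one tree. Every tree spans all agents and has diameter at most $3$.

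For each edge $ij$ of $T_\ell$, let both $v_{ij}$ and $v_{ji}$ give value $1$ to copies of elements of $S_\ell$, and value $0$ to all other items. The instance has polynomial size, is binary, and has no chores.

**Yes case.** For each $t\in\mathbb Z_3$, give a copy of $X_t$ to each of $n/3$ agents. Every test set is a disjoint union of triples, so all bundles meet it equally often. The allocation is EF.

**No case.** Suppose that an allocation is EF$k$. Along each edge of $T_\ell$, the two agents' numbers of $S_\ell$-items differ by at most $k$. So these numbers differ by at most $3k$ between any two agents. Each of them is therefore within $3k$ of their average $|S_\ell|/3$, which is the number of triples forming $S_\ell$.

Fix any agent, and let $x:\Omega\to\mathbb Z_{\ge0}$ count the copies in her bundle. Choose a class as in (4). Put $y_t=x(F_t)-1$ for its triples, and pad with zeros to obtain $y\in\mathbb Z^R$. The preceding paragraph gives
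$$\Big|\sum_{t:\,W_{\rho t}=1}y_t\Big|\le3k\qquad\text{for every row }\rho.$$
In particular, the first row gives $|\sum_ty_t|\le3k$. Hence
$$|(Wy)_\rho|=\Big|2\sum_{t:\,W_{\rho t}=1}y_t-\sum_ty_t\Big|\le9k.$$
It follows that $R\|y\|_2^2=\|Wy\|_2^2\le81k^2R$.

Each bad triple of the class contributes at least $1$ to $\|y\|_2^2$. Since $n<60C|E|$, we obtain
$$81k^2\ \ge\ \frac{\gamma|E|}{CD}\ >\ \frac{\gamma n}{60C^2D}.$$
Thus $k>\varepsilon\sqrt n$, where $\varepsilon=\frac1{9C}\sqrt{\gamma/(60D)}$. ∎

## 6. What remains open

Parts (a) and (b) of Theorem 1 use chores. Part (c) avoids them, but only for a large, unoptimized constant number of agents. This paper does not decide whether EF1 allocations always exist for three agents without chores. Nor does it settle the conjecture of [1] that they always exist for three agents with binary valuations.
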